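\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}^{n-1}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inte}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The (Asymmetric, Nonlinear) Rolling Stones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of solutions to variational logarithmic Minkowski problems without assuming that the data are even. For the $p$-torsional rigidity, it suffices that each $k$-dimensional subspace carries less than the fraction $(k+p')/(n+p')$ of the mass, and this bound is necessary for symmetric bodies. For the first eigenvalue of the $p$-Laplacian, every measure is admissible unless its support positively spans a proper subspace. We obtain complete solutions of the eigenvalue problem in the plane and for polytopes with the origin in their interior. Finally, we show that the ball is the only self-similar stone in the torsional version of Firey's model, with no symmetry or smoothness assumed.
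\end{abstract}
\maketitle

\section{Introduction}
A convex body $K\subset\R^n$, $n\ge2$, is a compact convex set with interior points. Its surface area measure $S_K$ is the image of $\Hm|_{\partial K}$ under the Gauss map $N_K$, and Minkowski's theorem identifies the measures on $\s$ that arise in this way. The logarithmic Minkowski problem asks the same question about the cone-volume measure $\frac1nh_K\,dS_K$, where $h_K$ is the support function.

We refer to \cite{Sch} for background. We write $\K$ for the class of convex bodies, $\K_o$ for those containing the origin (possibly on the boundary), and $\K_e$ for those with $K=-K$. Throughout, $\nu$ is a non-zero finite Borel measure on $\s$ with total mass $|\nu|$. For a linear subspace $H$, we abbreviate $\nu(H\cap\s)$ to $\nu(H)$ and denote the orthogonal projection onto $H$ by $P_H$.

B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} solved the even logarithmic Minkowski problem. In particular, an even $\nu$ is a cone-volume measure if
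\begin{equation}\label{eq:SSCC}
\nu(H)<\frac{\dim H}{n}\,|\nu|\qquad\text{whenever }0<\dim H<n.
\end{equation}
Chen, Li and Zhu \cite{CLZ} showed that \eqref{eq:SSCC} gives a solution in $\K_o$ without evenness. When $\nu$ is uniform, the solutions are the self-similar shapes in Firey's model of a worn stone \cite{Fi}. Firey proved that the symmetric ones are balls. The symmetry assumption was removed by Andrews \cite{An} for $n=3$, and by Brendle, Choi and Daskalopoulos \cite{BCD} in higher dimensions.

Our aim is to remove symmetry in the same way for variational functionals. Let $1<p<\infty$ and $p'=p/(p-1)$. The \textit{$p$-torsional rigidity} and the \textit{first eigenvalue of the $p$-Laplacian} are given by
\[
\tau_p(K)^{p-1}=\sup_v\frac{(\int_K|v|)^p}{\int_K|\nabla v|^p},\qquad
\lambda_p(K)=\inf_v\frac{\int_K|\nabla v|^p}{\int_K|v|^p},
\]
where $0\ne v\in W^{1,p}_0(\inte K)$. Equivalently, $\tau_p(K)=\int_Ku_K$, where $-\Delta_pu_K=1$ in $\inte K$ and $u_K=0$ on $\partial K$. These functionals are homogeneous of degrees $\alpha=n+p'$ and $\alpha=-p$, respectively. Each $\F\in\{\tau_p,\lambda_p\}$ has a first variation $\mu_K$, a measure on $\s$ defined in Section~\ref{sec:gen}, and a \textit{cone measure}
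\begin{equation}\label{eq:cone}
dV_{\F,K}=\frac1{|\alpha|}\,h_K\,d\mu_K,\qquad K\in\K_o.
\end{equation}
For $p=2$, $\mu_K$ is the image of $|\nabla u|^2d\Hm$ under $N_K$, where $u$ is $u_K$ or the $L^2$-normalized eigenfunction \cite{CF,Je}.

Langharst and Ulivelli \cite{LU} proved that an even measure satisfying \eqref{eq:SSCC} is the cone measure of a symmetric body, for a class of functionals containing $\tau_2$ and $\lambda_2$. Their theorem has been improved in two separate directions. Hu \cite{Hu} removed evenness for $\tau_2$, keeping \eqref{eq:SSCC}. Li \cite{Li} extended this to the anisotropic $p$-torsion, $p\geq2$, with the threshold $1-\frac{(n+p')(n-k)}{n(n+2)}$ for $\dim H=k$. In the other direction, Liu, Lu and Sun \cite{LLS} settled the even problems for $p=2$: the exact thresholds are $\frac{k+2}{n+2}$ for $\tau_2$ and $1$ for $\lambda_2$, and the symmetric solution is unique. Their work uses the heat kernel and the logarithmic Brunn--Minkowski inequality \cite{OAI}, and so relies on both linearity and symmetry.

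We reach the optimal threshold with neither assumption. It is strictly larger than the thresholds in \cite{LU,Hu,Li}.

\begin{theorem}\label{t:tor}
Let $1<p<\infty$, and suppose that
\begin{equation}\label{eq:tor}
\nu(H)<\frac{\dim H+p'}{n+p'}\,|\nu|\qquad\text{whenever }0<\dim H<n.
\end{equation}
Then $\nu=V_{\tau_p,K}$ for some $K\in\K_o$. Conversely, $V_{\tau_p,K}$ satisfies \eqref{eq:tor} whenever $\int_Kx\,u_K\,dx=0$. An even measure equals $V_{\tau_p,K}$ for some $K\in\K_e$ if and only if it satisfies \eqref{eq:tor}.
\end{theorem}

For the eigenvalue, every measure that is not concentrated on a great subsphere is admissible, and so are many that are.

\begin{theorem}\label{t:eig}
Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] If the positive hull of $\supp\nu$ is not a proper linear subspace, then $\nu=V_{\lambda_p,K}$ for some $K\in\K_o$. For $n=2$, this condition is also necessary.
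\item[(ii)] One has $\nu=V_{\lambda_p,K}$ for some $K\in\K_e$ if and only if $\nu$ is even and not concentrated on a great subsphere.
\item[(iii)] One has $\nu=V_{\lambda_p,K}$ for some polytope $K$ with $0\in\inte K$ if and only if $\supp\nu$ is finite and not contained in a closed hemisphere.
\end{enumerate}
\end{theorem}

The condition in (i) also appears in the $L_q$ Minkowski problem for volume with $0<q<1$ \cite{BBCY}. For $n\ge3$, we show in Section~\ref{sec:rem} that the excluded case cannot be decided from the support and the masses of subspaces.

Our third result is the torsional counterpart of the classification of self-similar stones in \cite{An,BCD}.

\begin{theorem}\label{t:ball}
Let $K\in\K_o$. If $V_{\tau_2,K}$ is a multiple of the spherical Lebesgue measure, then $K$ is a ball centered at the origin.
\end{theorem}

Crasta and Fragal\`a \cite{CrF}, who introduced variational worn stones, reached this conclusion for bodies known in advance to be suitably centered, as symmetric bodies are. To our knowledge, the general case is new.

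The paper is organized as follows. Section~\ref{sec:gen} states our main existence result, Theorem~\ref{mainTh}, for abstract functionals, and verifies its hypotheses for $\tau_p$ and $\lambda_p$. We prove it in Section~\ref{sec:main}, and complete Theorems~\ref{t:tor} and~\ref{t:eig} in Section~\ref{sec:nec}. Section~\ref{sec:worn} treats worn stones and proves Theorem~\ref{t:ball}. Section~\ref{sec:rem} describes what remains open. The logarithmic Brunn--Minkowski inequality is not used anywhere.

\section{A General Framework}\label{sec:gen}
\subsection{Three properties}
Let $\F:\K\to(0,\infty)$ be translation invariant and $\alpha$-homogeneous, $\alpha\ne0$, and put $G=\F^{1/\alpha}$. Let $r(K)$ be the inradius of $K$, and let
\[
[f]=\{x\in\R^n:x\cdot\xi\le f(\xi)\text{ for all }\xi\in\s\}
\]
be the Wulff shape of $f\in C(\s)$. We consider the following properties, where $\theta\in[0,1]$.
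\begin{itemize}
\item[$(\mathbf A)$] If $K\subset L$, then $G(K)\le G(L)$.
\item[$(\mathbf B_\theta)$] There is $c>0$ such that $G(K)\le c\,\vol_n(K)^{\theta/n}\,r(K)^{1-\theta}$ for all $K$.
\item[$(\mathbf C)$] For each $K$ there is a finite Borel measure $\mu_K$ on $\s$ such that
\[
\frac{d}{dt}\F([h_K+tf])\Big|_{t=0}=\sgn(\alpha)\int f\,d\mu_K\qquad\text{for all }f\in C(\s).
\]
\end{itemize}
These are modeled on the properties in \cite{LU}, where $\theta=1$. A smaller $\theta$ records that $G$ decays faster on thin bodies.

Property $(\mathbf A)$ and homogeneity imply that $G$ is continuous. Taking $f=h_K$, and then $f$ linear, in $(\mathbf C)$ gives
\begin{equation}\label{eq:basic}
\int h_K\,d\mu_K=|\alpha|\F(K),\qquad\int\xi\,d\mu_K(\xi)=0.
\end{equation}
We define $V_{\F,K}$ by \eqref{eq:cone}. It has mass $\F(K)$, and $V_{\F,tK}=t^\alpha V_{\F,K}$.

\begin{theorem}\label{mainTh}
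Let $\F$ satisfy $(\mathbf A)$, $(\mathbf B_\theta)$ and $(\mathbf C)$. For subspaces with $0<\dim H<n$, consider the condition
\begin{equation}\label{eq:theta}
\nu(H)<\Big(1-\theta+\theta\,\frac{\dim H}n\Big)|\nu|.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{eq:theta} holds for every $H$, then $\nu=V_{\F,K}$ for some $K\in\K_o$.
\item[(ii)] If, in addition, $\nu$ is even and $\F(-L)=\F(L)$ for all $L$, then $K$ can be chosen in $\K_e$.
\item[(iii)] Let $\supp\nu$ be finite and not contained in a closed hemisphere. If \eqref{eq:theta} holds for those $H$ that are positively spanned by $H\cap\supp\nu$, then $\nu=V_{\F,K}$ for a polytope $K$ with $0\in\inte K$.
\end{enumerate}
\end{theorem}

The proof of (ii) does not use translation invariance, and its case $\theta=1$ is the main theorem of \cite{LU}, where invariance under $L\mapsto-L$ is implicit. The restriction on $H$ in (iii) comes from the work of B\"or\"oczky, Heged\H{u}s and Zhu \cite{BHZ} on volume. For chord integrals, evenness was removed by Guo, Xi and Zhao \cite{GXZ}.

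\subsection{The $p$-Laplacian}
Let $\F\in\{\tau_p,\lambda_p\}$. Both functionals are defined on all bounded open sets, and $(\mathbf A)$ holds there. By John's theorem, $K$ lies in a slab of width $2n\,r(K)$. Comparison with the one-dimensional solution gives $u_K\le c\,r(K)^{p'}$, and the one-dimensional Poincar\'e inequality gives $\lambda_p(K)\ge c\,r(K)^{-p}$. Therefore
\begin{equation}\label{eq:values}
\tau_p\text{ satisfies }(\mathbf B_\theta)\text{ with }\theta=\frac n{n+p'},\qquad\lambda_p\text{ satisfies }(\mathbf B_0).
\end{equation}

We will use the Brunn--Minkowski inequality of Colesanti, Cuoghi and Salani \cite{CCS}, due for $p=2$ to Brascamp and Lieb \cite{BL} and Borell \cite{Bo}. It states that, for both functionals,
\begin{equation}\label{eq:BM}
G((1-t)K+tL)\ge(1-t)G(K)+tG(L),\qquad K,L\in\K,\ t\in[0,1].
\end{equation}
(By continuity, it is enough to know this for smooth bodies.) Hadamard formulas for these functionals are studied in \cite{Je,CF,HSX,CZWZ}. We include a proof that covers all convex bodies, since it also yields a Rellich identity needed later.

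\begin{lemma}\label{l:had}
Both $\tau_p$ and $\lambda_p$ satisfy $(\mathbf C)$, and $\mu_K$ is the image under $N_K$ of $w_K\,d\Hm$ for some bounded $w_K\ge0$ on $\partial K$. For $\tau_2$ and every $C^1$ vector field $Z$, we have, with $u=u_K$,
\begin{equation}\label{eq:rellich}
\int_K\big((2u-|\nabla u|^2)\operatorname{div}Z+2\,\nabla u\cdot DZ\,\nabla u\big)dx=\int_{\partial K}Z\cdot N_K\,w_K\,d\Hm.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $0\in\inte K$. Write $h=h_K$, $N=N_K$, and let $u\geq0$ be the extremal function. Since $\Delta_pu$ is bounded (see \cite{Lin} for the eigenfunction), comparison in supporting slabs gives $u\le c\dist(\cdot,\partial K)$. The interior gradient estimate \cite{To}, rescaled to balls touching $\partial K$, then shows that $\nabla u$ is bounded.

Let $Z$ be a Lipschitz field. Using $u\circ(I+tZ)^{-1}$ as a test function and changing variables, we get
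\begin{equation}\label{eq:inner}
\sgn(\alpha)\big(\F((I+tZ)K)-\F(K)\big)\ge t\Lambda(Z)+O(t^2),
\end{equation}
where $\Lambda(Z)=\int_K\operatorname{tr}(S\,DZ)$ for a bounded matrix field $S$. For $\tau_2$, $\Lambda(Z)$ is the left side of \eqref{eq:rellich}. If $Z$ has compact support in $\inte K$, then $(I+tZ)K=K$ for small $|t|$, so $\Lambda(Z)=0$. Hence $\Lambda(Z)$ is unchanged when $Z$ is multiplied by the cutoff $\min\{1,(2-\dist(\cdot,\partial K)/\varepsilon)_+\}$. Letting $\varepsilon\to0$ gives $|\Lambda(Z)|\le c\int_{\partial K}|Z|\,d\Hm$. Thus $\Lambda(Z)=\int_{\partial K}Z\cdot Y\,d\Hm$ for a bounded field $Y$. Set $w_K(x)=x\cdot Y(x)/h(N(x))$.

For $f\in C(\s)$, let $D^-(f)\le D^+(f)$ be the lower and upper limits of $\sgn(\alpha)(\F([h+tf])-\F(K))/t$ as $t\to0^+$. On positive functions, the map $f\mapsto G([f])$ is increasing and locally Lipschitz, and it is concave by \eqref{eq:BM}. It therefore has a non-negative supergradient at $h$. So there is a finite measure $\mu$ such that $D^+(f)\le\int f\,d\mu$ for all $f$.

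Suppose that $Z(x)\cdot\xi\le f(\xi)$ whenever $\xi$ is an outer unit normal at $x\in\partial K$. By compactness, $(I+tZ)K\subset[h+tf+o(t)]$ as $t\to0^+$, and \eqref{eq:inner} gives $\Lambda(Z)\le D^-(f)$. In particular, the choice $f=0$, $Z=-\phi(x)x$ with $\phi\ge0$ shows that $w_K\ge0$.

Now let $f$ and $Z$ be arbitrary, and let $\phi(x)$ be the minimum of $(f(\xi)-Z(x)\cdot\xi)/h(\xi)$ over the outer unit normals $\xi$ at $x$. This function is bounded and lower semicontinuous on $\partial K$. It is thus a bounded pointwise limit of Lipschitz functions $\phi_j\le\phi$. The previous paragraph applies to $Z+\phi_j(x)x$. Since almost every boundary point has a unique normal, we obtain in the limit
\[
\Lambda(Z)+\int_{\partial K}\big(f(N)-Z\cdot N\big)w_K\,d\Hm\le D^-(f)\le D^+(f)\le\int f\,d\mu.
\]
The outer terms are linear in $(f,Z)$, so equality holds throughout. Taking $Z=0$ and $\pm f$ proves $(\mathbf C)$ and identifies $\mu$. Taking $f=0$ proves \eqref{eq:rellich}.
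\end{proof}

Differentiating \eqref{eq:BM} at $t=0$ now yields Minkowski's first inequality:
\begin{equation}\label{eq:mink}
\frac{G(L)}{G(K)}\le\frac{\int h_L\,d\mu_K}{\int h_K\,d\mu_K},\qquad K,L\in\K.
\end{equation}

\section{Start Me Up: The Main Result}\label{sec:main}
By homogeneity, we may assume that $|\nu|=1$, and it is enough to find $K$ with $V_{\F,K}=\F(K)\nu$. As in \cite{CW,Zhu,CLZ}, we maximize the entropy over the position of the origin:
\[
E(K)=\max_{x\in K}\int\log\big(h_K(\xi)-x\cdot\xi\big)\,d\nu(\xi).
\]
The maximum is finite, and it is attained by Fatou's lemma. The functional $E$ is increasing and translation invariant, and $E(tK)=E(K)+\log t$. Hence it is continuous on $\K$. The maximizing point may lie on $\partial K$, a difficulty usually handled by approximating $\nu$. We use concavity instead.

Fix a closed set $\Omega$ with $\supp\nu\subset\Omega\subset\s$ and a closed convex cone $\Gamma$ with interior points. We require that no non-zero $x\in\Gamma$ satisfies $x\cdot\xi\le0$ for all $\xi\in\Omega$. In this section $\Gamma=\R^n$ would suffice; a smaller cone is needed in Section~\ref{sec:nec}. The sets
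\[
W(f)=\{x\in\Gamma:x\cdot\xi\le f(\xi)\text{ for all }\xi\in\Omega\}
\]
are compact. On the convex set of those $f\in C(\s)$ for which $W(f)\in\K$, define
\[
\Phi(f)=\max_{x\in W(f)}\int\log\big(f(\xi)-x\cdot\xi\big)\,d\nu(\xi).
\]
The function $\Phi$ is concave, because the integral is jointly concave in $(f,x)$ and the constraint is jointly convex.

Let $\mathcal C$ be the class of bodies of the form $W(f)$, that is, of bodies with $K=W(h_K)$. It is closed in $\K$. Indeed, let $K_j\in\mathcal C$ tend to $K\in\K$, and let $x\in W(h_K)$, $y\in\inte K$ and $0<\varepsilon<1$. Then $(1-\varepsilon)x+\varepsilon y\in K_j$ for large $j$, so $x\in K$.

\begin{lemma}\label{l:EL}
Suppose that $K$ minimizes $E-\log G$ over $\mathcal C$, and that the maximum defining $E(K)$ is attained at $x=0\in K$. Then $V_{\F,K}=\F(K)\nu$.
\end{lemma}
\begin{proof}
Let $g\in C(\s)$ and $f_t=h_K(1+tg)$. For small $|t|$,
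\[
(1-|t|\|g\|_\infty)K\subset[f_t]\subset(1+|t|\|g\|_\infty)K\subset\Gamma,
\]
so $[f_t]\subset W(f_t)$. The function $\psi(t)=\Phi(f_t)-E(K)$ is concave, and $\psi(0)=0$. Choosing $x=0$ in the definition of $\Phi$ gives
\[
\psi(t)\ge\int\log(1+tg)\,d\nu.
\]
Since $\Phi(f_t)\ge E(W(f_t))$, minimality and $(\mathbf A)$ also give
\[
\psi(t)\ge\log G([f_t])-\log G(K).
\]
Both minorants vanish at $0$ and are differentiable there. The derivative $a$ of either one satisfies $\psi'(0^-)\le a\le\psi'(0^+)$, whereas $\psi'(0^+)\le\psi'(0^-)$ by concavity. The two derivatives are therefore equal. By $(\mathbf C)$, this says that $\int g\,d\nu=\F(K)^{-1}\int g\,dV_{\F,K}$.
\end{proof}

Compactness comes from a variant of the spherical partition argument of \cite{BLYZ}.

\begin{lemma}\label{l:comp}
Let $K_j\in\K$ be such that
\begin{equation}\label{eq:coer}
E(K_j)-\frac\theta n\log\vol_n(K_j)-(1-\theta)\log r(K_j)
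\end{equation}
is bounded above. Assume either that \eqref{eq:theta} holds for all $H$, or that $\nu$ is as in Theorem~\ref{mainTh}(iii) and the $K_j$ are polytopes with facet normals in $\supp\nu$. Then $\diam(K_j)/r(K_j)$ is bounded.
\end{lemma}
\begin{proof}
Suppose not. After translations, John's theorem gives centered ellipsoids with $Q_j\subset K_j\subset nQ_j$. Let $a_{1,j}\le\dots\le a_{n,j}$ be the semi-axes of $Q_j$, let $H_{k,j}$ be the span of the first $k$ axes, and put $d_{k,j}=\log(a_{k+1,j}/a_{k,j})$. Passing to a subsequence, we have $H_{k,j}\to H_k$ for each $k$, and $d_{k,j}\to\infty$ for $k$ in a non-empty set $I\subset\{1,\dots,n-1\}$, while the other $d_{k,j}$ stay bounded. Note that
\begin{equation}\label{eq:dist}
h_{K_j}(\xi)\ge a_{k+1,j}\dist(\xi,H_{k,j}),\qquad0\le k<n.
\end{equation}

We claim that \eqref{eq:theta} holds for $H_k$ when $k\in I$. Only the polytopal case needs an argument. If $H_k\cap\supp\nu$ does not positively span $H_k$, some unit vector $v\in H_k$ has $v\cdot\xi\le0$ on this set. By \eqref{eq:dist}, for some $c>0$ and all large $j$, we have $h_{K_j}\ge c\,a_{k+1,j}$ at the remaining points of $\supp\nu$. Hence $c\,a_{k+1,j}v\in K_j\subset nQ_j$. Projecting onto $H_{k,j}$ shows that $a_{k+1,j}/a_{k,j}$ is bounded, contrary to $k\in I$.

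Put $c_k=1-\theta+\theta k/n$. By the claim, there are $\eta,\delta\in(0,1)$ with $\nu\{\dist(\cdot,H_k)\le2\eta\}\le c_k-\delta$ for $k\in I$. So the sets $U_{k,j}=\{\xi\in\s:\dist(\xi,H_{k,j})\le\eta\}$ satisfy $\nu(U_{k,j})\le c_k-\delta$ for $k\in I$ and large $j$. These sets increase with $k$. If $k$ is the first index with $\xi\in U_{k,j}$, then $h_{K_j}(\xi)\ge\eta a_{k,j}$ by \eqref{eq:dist}. Therefore
\[
E(K_j)\ge\log\eta+\log a_{n,j}-\sum_{k=1}^{n-1}\nu(U_{k,j})\,d_{k,j}.
\]
On the other hand,
\[
\frac\theta n\log\vol_n(K_j)+(1-\theta)\log r(K_j)=\log a_{n,j}-\sum_{k=1}^{n-1}c_kd_{k,j}+O(1).
\]
Thus \eqref{eq:coer} is at least $\delta\sum_{k\in I}d_{k,j}-O(1)$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainTh}]
Take $\Gamma=\R^n$, with $\Omega=\s$ in (i) and $\Omega=\supp\nu$ in (iii). The class $\mathcal C$ and the functional $E-\log G$ are invariant under translations and dilations. Choose a minimizing sequence with $0\in K_j$ and $\diam K_j=1$. By $(\mathbf B_\theta)$ and Lemma~\ref{l:comp}, the inradii stay away from zero. Blaschke's selection theorem and continuity then give a minimizer $K\in\mathcal C$. Translate it so that $E(K)$ is attained at $0$, and apply Lemma~\ref{l:EL}. In (iii), $K=W(h_K)$ is a polytope. Since $E(K)$ is finite, $h_K>0$ on $\Omega$, and so $0\in\inte K$.

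For (ii), take $\Omega=\s$ and minimize over $\K_e$. For a symmetric body, the integral defining $E$ is even and concave in $x$, so its maximum is at $0$. The proof of Lemma~\ref{l:EL} applies to every even $g$. This suffices, since $\nu$ and $V_{\F,K}$ are both even.
\end{proof}

\section{You Can't Always Get What You Want: Sharp Conditions}\label{sec:nec}
The necessity of \eqref{eq:tor} follows from the comparison principle, applied while $K$ is contracted towards one of its sections. The final use of Jensen's inequality is borrowed from the volume case \cite{HL,BH}.

\begin{proof}[Proof of Theorem~\ref{t:tor}]
By \eqref{eq:values}, the existence statements are cases (i) and (ii) of Theorem~\ref{mainTh}. Now let $\int_Kx\,u_K\,dx=0$, which holds in particular for $K\in\K_e$. Then $0\in\inte K$. Let $\dim H=k$ with $0<k<n$, and set
\[
K_0=K\cap H^\perp,\qquad K_s=sK+(1-s)K_0,\quad0<s<1.
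\]
The function $h_K-h_{K_0}$ is non-negative and equals $h_K$ on $H$. By $(\mathbf C)$,
\begin{equation}\label{eq:der}
(n+p')V_{\tau_p,K}(H)\le\int(h_K-h_{K_0})\,d\mu_K=\lim_{s\to1^-}\frac{\tau_p(K)-\tau_p(K_s)}{1-s}.
\end{equation}
For $z\in K_0$ we have $sK+(1-s)z\subset K_s$. The comparison principle gives $u_{K_s}(sx+(1-s)z)\ge s^{p'}u_K(x)$ for $x\in K$. Hence, for $t>0$,
\[
\{u_{K_s}>s^{p'}t\}\supset s\{u_K>t\}+(1-s)K_0.
\]
For $y\in H$, let $a=a(t,y)$ and $\phi(y)$ be the $(n-k)$-volumes of the sections of $\{u_K>t\}$ and of $K$ by $y+H^\perp$. If $a>0$, the classical Brunn--Minkowski inequality shows that the section of the right side by $sy+H^\perp$ has volume at least
\[
a^s\phi(0)^{1-s}\ge a+(1-s)\,a\log\frac{\phi(0)}a.
\]
Integrating in $y$ and $t$, we get
\[
\tau_p(K_s)\ge s^{k+p'}\big(\tau_p(K)+(1-s)D\big),\qquad D=\iint_{\{a>0\}}a\log\frac{\phi(0)}a\,dy\,dt.
\]
So the limit in \eqref{eq:der} is at most $(k+p')\tau_p(K)-D$, and it remains to show that $D>0$. The set $\{u_K>t\}$ has compact closure in $\inte K$, so $a(t,y)<\phi(y)$ whenever $a(t,y)>0$. Therefore
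\[
D>\int_Ku_K(x)\log\frac{\phi(0)}{\phi(P_Hx)}\,dx\ge0.
\]
The last step is Jensen's inequality: $\log\phi$ is concave by Brunn's theorem, and $u_K\,dx$ has barycenter $0$.
\end{proof}

We turn to the eigenvalue. If $K\subsetneq L$ are convex bodies, then $\lambda_p(L)<\lambda_p(K)$. Otherwise the eigenfunction of $K$, extended by zero, would be a first eigenfunction of $L$ vanishing on an open set, contrary to Harnack's inequality \cite{Lin}. By \eqref{eq:mink}, the first variation of $\lambda_p$ thus satisfies
\begin{equation}\label{eq:strict}
\int h_L\,d\mu_K>\int h_K\,d\mu_K\qquad\text{whenever }K\subsetneq L.
\end{equation}

\begin{lemma}\label{l:flat}
If $K\in\K_o$ and $V_{\lambda_p,K}$ is concentrated on a proper subspace $H$, then $h_K(v)=0$ for some $v\in H\cap\s$.
\end{lemma}
\begin{proof}
Otherwise $0$ lies in the relative interior of $P_HK$. Then $H^\perp$ meets $\inte K$, so there is a non-zero $z\in K\cap H^\perp$. The support function of the segment $[0,z]$ vanishes on $H\cup\{h_K=0\}$, and this set carries $\mu_K$. Thus $L=K+[0,z]$ violates \eqref{eq:strict}.
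\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eig}]
Sufficiency in (ii) and (iii) is Theorem~\ref{mainTh} with $\theta=0$. Conversely, let $0\in\inte K$. By Lemma~\ref{l:flat}, $V_{\lambda_p,K}$ is not concentrated on a great subsphere. By \eqref{eq:basic}, it is then not concentrated on a closed hemisphere. It is even if $K\in\K_e$, and by Lemma~\ref{l:had} it has finite support if $K$ is a polytope. For $n=2$, the measures excluded in (i) are those whose support is a pair of antipodal points, and Lemma~\ref{l:flat} rules them out.

It remains to prove existence in (i). Let $H$ be the linear span of $\supp\nu$. If $H=\R^n$, Theorem~\ref{mainTh}(i) applies. Otherwise the closed convex cone $P$ generated by $\supp\nu$ is not all of $H$. Its relative interior meets the dual cone $P^*=\{y\in H:y\cdot\xi\ge0\text{ for all }\xi\in P\}$. If not, some non-zero $v\in H$ would be non-negative on $P$ and non-positive on $P^*$, giving $v\in P^*$ and $|v|^2\le0$. Choose a unit vector $w$ in this intersection, and set
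\[
\Omega=\supp\nu,\qquad\Gamma=\{x:|P_{H^\perp}x|\le x\cdot w\},\qquad M=H\cap w^\perp.
\]
If $x\in\Gamma$ is non-positive on $\Omega$, then $P_Hx=0$, because $w$ is interior to $P$; hence $x=0$. So this pair is allowed in Section~\ref{sec:main}. The class $\mathcal C$ is invariant under dilations and under translations along $M$.

Every $K\in\mathcal C$ has the form $\{x\in\Gamma:P_Hx\in K'\}$ with $K'=P_HK$. Moreover $E(K)=E(K')$ and $r(K)\le r(K')$, where the right sides are computed in $H$. If $x\in K$, then $x'=P_Hx-(x\cdot w)w$ satisfies $x'\cdot\xi\le x\cdot\xi$ on $\Omega$. Thus $x'\in K\cap M$, and $E(K)$ is attained at a point of $M$.

Take a minimizing sequence for $E-\log G$ in $\mathcal C$ with $0\in K_j$ and $\diam K_j'=1$. By $(\mathbf B_0)$ and Lemma~\ref{l:comp}, applied in $H$, the numbers $r(K_j')$ stay away from zero. (This is trivial if $\dim H=1$.) So the $K_j$ are uniformly bounded and contain balls of a fixed radius, and a subsequence converges to a minimizer in $\mathcal C$. After a translation along $M$, Lemma~\ref{l:EL} applies.
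\end{proof}

\section{Around and Around: Self-Similar Stones}\label{sec:worn}
Let $T>0$, and let $\varphi\ge0$ be a non-zero integrable function on $\s$. With $\mu$ the first variation of $\tau_p$, consider the flow
\begin{equation}\label{eq:flow}
-\frac{\partial h_{K(t)}}{\partial t}\,d\mu_{K(t)}=T^{-1}\varphi\,d\xi,\qquad0\le t<T,
\end{equation}
understood as an identity between measures. For $p=2$ and bodies of class $C^2_+$, this is the worn stone flow of \cite{LU}, a variant of the one in \cite{CrF}. The smooth flow of symmetric bodies is analyzed in \cite{CrF2}. By homogeneity, the self-similar family $K(t)=(1-t/T)^{1/(n+p')}K$, with $K\in\K_o$, solves \eqref{eq:flow} exactly when $dV_{\tau_p,K}=\varphi\,d\xi$. Theorems~\ref{t:tor} and~\ref{t:ball} therefore give the following.

\begin{corollary}
For every $p$ and $\varphi$, the flow \eqref{eq:flow} has a self-similar solution. If $p=2$ and $\varphi$ is constant, the only one is a shrinking ball.
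\end{corollary}

We now prove Theorem~\ref{t:ball}. Ivaki and Milman \cite{IM} gave a short proof of the volume case by inserting the coordinates of the boundary into the local Brunn--Minkowski inequality. We use the same perturbation, in the form of projective images of $K$. For torsion it produces an additional interior term, and the resulting inequality is too weak to conclude by itself. We complete it with an estimate for the Steiner point.

Let $K$ be as in Theorem~\ref{t:ball}. Write $h=h_K$, $u=u_K$, $\tau=\tau_2(K)$ and $m=(n+2)\tau$, and let $\av\cdot$ denote the mean over $\s$. The hypothesis reads
\begin{equation}\label{eq:hyp}
\int fh\,d\mu_K=m\av f\qquad\text{for all Borel functions }f\geq0.
\end{equation}
In particular, $h>0$ almost everywhere and $\av{1/h}<\infty$. Extend $h$ homogeneously to $\R^n$. Its gradient $X=\nabla h$ exists almost everywhere, and $X(\xi)$ is then the only point of $\partial K$ with normal $\xi$. Put
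\[
z=\av X\in K,\qquad g=\av{|X|^2}-\av{h^2},\qquad\Psi=2u-x\cdot\nabla u.
\]
Thus $z$ is the Steiner point, and $g$ is the mean square of the spherical gradient of $h$. Finally, let
\[
I_0=\int_Ku^2,\qquad I_1=\int_K|x|^2u,\qquad I_2=\int_K(x\cdot\nabla u)^2.
\]
Integrating by parts, and testing $-\Delta u=1$ with $u^2$ and $|x|^2u$, we find
\begin{equation}\label{eq:parts}
\begin{gathered}
\int_Ku\,x\cdot\nabla u=-\frac n2I_0,\qquad\int_Ku|\nabla u|^2=\frac12I_0,\\
\int_K|x|^2|\nabla u|^2=I_1+nI_0,\qquad\int_K\Psi^2=(2n+4)I_0+I_2.
\end{gathered}
\end{equation}
By \eqref{eq:hyp}, $x=X(N_K(x))$ almost everywhere with respect to $(x\cdot N_K)w_K\,d\Hm$. So \eqref{eq:rellich} with $Z=|x|^2x$ becomes
\begin{equation}\label{eq:X2}
m\av{|X|^2}=(n+4)I_1-n^2I_0+4I_2.
\end{equation}

\begin{lemma}\label{l:proj}
One has $\displaystyle(n+2)g+2\av{h^2}-(n+1)|z|^2\le\frac{2n}m\int_K\Psi^2$.
\end{lemma}
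\begin{proof}
Fix a unit vector $e$, and write $x_e=x\cdot e$. For small $|t|$, let $L_t$ be the convex body obtained from $K$ by the projective map $x\mapsto x/(1-tx_e)$. Its Jacobian is $(1-tx_e)^{-n-1}$. Since $0\in K$, there is $c>0$ with $|h_{L_t}-h|\le c|t|h$. In particular $h_{L_t}$ vanishes where $h$ does, and \eqref{eq:mink} and \eqref{eq:hyp} give
\begin{equation}\label{eq:compare}
\tau_2(L_t)\le\tau\av{h_{L_t}/h}^{n+2}.
\end{equation}
We estimate both sides to second order in $t$.

For the left side, define $v$ on $L_t$ by $v(x/(1-tx_e))=(1-tx_e)^{-2}u(x)$. At that point, $\nabla v=(1-tx_e)^{-1}(\nabla u+t\Psi e)$. As $\tau_2(L_t)\ge\int(2v-|\nabla v|^2)$, we have
\[
\tau_2(L_t)\ge\int_K\frac{2u-|\nabla u+t\Psi e|^2}{(1-tx_e)^{n+3}}\,dx=\tau+a_et+b_et^2+O(|t|^3),
\]
where $a_e\in\R$ and
\[
b_e=\int_K\Big(\frac{(n+3)(n+4)}2\,x_e^2\,(2u-|\nabla u|^2)-2(n+3)\,x_e\Psi\,\partial_eu-\Psi^2\Big)dx.
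\]
Summing over an orthonormal basis and using \eqref{eq:parts} and \eqref{eq:X2}, we obtain
\begin{equation}\label{eq:b}
\begin{split}
\sum_eb_e&=\frac{n+3}2\big((n+4)(I_1-nI_0)+4(nI_0+I_2)\big)-n\int_K\Psi^2\\
&=\frac{n+3}2\,m\av{|X|^2}-n\int_K\Psi^2.
\end{split}
\end{equation}

For the right side, let $X_e$ be the right derivative of $h$ in direction $e$. It is bounded, $0$-homogeneous, non-decreasing along $e$, and continuous wherever $h$ is differentiable. The definition of $L_t$ gives $h_{L_t}(\xi)=h(\xi+th_{L_t}(\xi)e)$. Let $T_\sigma\xi=\xi+\sigma h(\xi)e$. Where $h>0$, the ratio $q=h_{L_t}/h$ therefore satisfies
\begin{equation}\label{eq:q}
q\,(1-tX_e)=1+\int_0^{tq}(X_e\circ T_\sigma-X_e)\,d\sigma.
\end{equation}
The integral is non-negative, and it can only increase if $tq$ is replaced by $t(1+c|t|)$.

Let $\gamma$ be the standard Gaussian density, so that $\av f=\int_{\R^n}f\gamma$ for $0$-homogeneous $f$. For small $\sigma$, the map $T_\sigma$ is a bi-Lipschitz map of $\R^n$ onto itself with Jacobian $1+\sigma X_e$, and $T_\sigma^{-1}\eta=\eta-\sigma h(\eta)e+O(\sigma^2|\eta|)$. A change of variables and dominated convergence give
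\[
\av{X_e\circ T_\sigma-X_e}=\int_{\R^n}X_e\Big(\frac{\gamma\circ T_\sigma^{-1}}{1+\sigma X_e\circ T_\sigma^{-1}}-\gamma\Big)d\eta=\sigma\beta_e+o(\sigma),
\]
where $\beta_e=\int_{\R^n}X_e\,(h\,\eta_e-X_e)\,\gamma\,d\eta$. Since $X(\eta)\cdot\eta=h(\eta)$, we have $\sum_e\beta_e=n\av{h^2}-\av{|X|^2}$. By \eqref{eq:q},
\[
\av q\le1+tz_e+t^2\big(\av{X_e^2}+\tfrac12\beta_e\big)+o(t^2).
\]

Insert both estimates in \eqref{eq:compare}. As $t$ may have either sign, the first-order terms agree, and the second-order terms give
\[
\frac{2b_e}m\le2\av{X_e^2}+\beta_e+(n+1)z_e^2.
\]
Summing over $e$ and using \eqref{eq:b} proves the lemma.
\end{proof}

\begin{lemma}\label{l:Psi}
One has $\displaystyle\frac{2n}m\int_K\Psi^2\le2\av{h^2}+\min\Big\{2,\frac n2\Big\}\,g$.
\end{lemma}
\begin{proof}
By \eqref{eq:parts},
\begin{equation}\label{eq:square}
I_1-\frac{n^2}2I_0=\int_Ku\,|x+n\nabla u|^2\ge0,\qquad I_2\le I_1+nI_0.
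\end{equation}
If $n\ge4$, then \eqref{eq:parts}, \eqref{eq:X2} and \eqref{eq:square} give
\begin{align*}
m\av{|X|^2}-n\int_K\Psi^2&=(n+4)I_1-(3n^2+4n)I_0-(n-4)I_2\\
&\ge8I_1-4n^2I_0\ge0,
\end{align*}
which is the claim.

Let $n\le3$. The same formulas yield
\begin{equation}\label{eq:low}
\begin{split}
4\int_K\Psi^2&=m\av{|X|^2}-(n+4)I_1+(n+4)^2I_0\\
&\le m\av{|X|^2}+\tfrac12(4-n)(n+2)(n+4)I_0.
\end{split}
\end{equation}
Let $R(t)$ be the radius of a ball with the volume of $\{u>t\}$, and let $R=R(0)$. Talenti's differential inequality \cite{Ta}, a consequence of the coarea formula and the isoperimetric inequality, states that $R(t)^2+2nt$ is non-increasing on $[0,\max u)$. Hence $R(t)^2/(R^2-2nt)$ is non-increasing on $[0,R^2/2n)$, and $R(t)=0$ beyond this interval. Multiplying a density by a non-increasing factor cannot increase its mean, so
\[
\frac{I_0}\tau=\frac{2\int tR(t)^n\,dt}{\int R(t)^n\,dt}\le\frac{2\int t\,(R^2-2nt)_+^{n/2}\,dt}{\int(R^2-2nt)_+^{n/2}\,dt}=\frac{2R^2}{n(n+4)},
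\]
with all integrals over $t>0$. By Urysohn's inequality, $R^2\le\av h^2\le\av{h^2}$. Thus \eqref{eq:low} gives $\frac4m\int_K\Psi^2\le g+\frac4n\av{h^2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ball}]
After a dilation, $\av h=1$. The divergence theorem gives $z=n\av{h\,\xi}$, so $\ell(\xi)=z\cdot\xi$ is the component of $h$ of degree one. Write $h=1+\ell+\rho$, where $\rho$ contains only spherical harmonics of degree at least two. Then
\[
|z|^2=n\av{\ell^2},\qquad g\ge(n-1)\av{\ell^2}+2n\av{\rho^2}.
\]
Lemmas~\ref{l:proj} and~\ref{l:Psi} give $\max\{n,\frac n2+2\}\,g\le(n+1)|z|^2$. It follows that $\av{\rho^2}\le\kappa_n\av{\ell^2}$, where $\kappa_2=\frac14$, $\kappa_3=\frac5{21}$, and $\kappa_n=\frac1n$ for $n\ge4$. In every dimension,
\begin{equation}\label{eq:quarter}
\av{\rho^2}\le\tfrac14\av{\ell^2}.
\end{equation}

We now prove an opposite estimate. Since $z\in K$, we have $\ell\le h$, and so $\ell\le0$ on $\{h=0\}$. As $\int\ell\,d\mu_K=0$ by \eqref{eq:basic}, it follows from \eqref{eq:hyp} that $\av{\ell/h}\ge0$. We claim that, wherever $h>0$,
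\begin{equation}\label{eq:point}
\frac\ell h-\ell\le\rho^2-\frac34\min\{\ell,0\}^2.
\end{equation}
If $\ell<0$, then $1/h\ge2-h$ shows that the left side is at most $-\ell(\ell+\rho)\le\rho^2-\frac34\ell^2$. If $\ell\ge0$ and $h\ge1$, the left side is non-positive. If $0\le\ell\le h<1$, then $-\rho=1-h+\ell$ is at least $1-h$ and at least $\ell/h$, so $\rho^2\ge\ell(1-h)/h$. This proves \eqref{eq:point}.

Since $\ell$ is odd, averaging \eqref{eq:point} gives $\av{\rho^2}\ge\frac38\av{\ell^2}$. Together with \eqref{eq:quarter}, this forces $\ell=\rho=0$. Hence $h$ is constant.
\end{proof}

\section{Remarks on the Remaining Cases}\label{sec:rem}
For $n\ge3$, both outcomes occur among the measures excluded from Theorem~\ref{t:eig}(i). Let $H$ be a two-dimensional subspace. Arc length $\nu$ on $H\cap\s$ is not of the form $V_{\lambda_p,K}$. Indeed, Lemma~\ref{l:flat} would give $h_K(\xi)\le c|\xi-v|$ for some $v\in H\cap\s$, and then $\mu_K(\s)\ge p\int d\nu/h_K=\infty$.

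On the other hand, take a unit vector $w\in H$, the unit disc $K'\subset H$ centered at $w$, and
\[
K=\{x:P_Hx\in K',\ |P_{H^\perp}x|\le x\cdot w\}.
\]
By Lemma~\ref{l:had}, $V_{\lambda_p,K}$ is concentrated on $H$ and has no atoms. It charges every arc, for otherwise a small enlargement of $K'$, changing its support function only inside that arc, would violate \eqref{eq:strict}. So these two measures have the same support and give the same fraction of their mass to every subspace, yet only one is a cone measure.

We do not characterize all measures $V_{\tau_p,K}$ with $K\in\K_o$; the corresponding question is open for volume as well. Condition \eqref{eq:tor} is not necessary for an arbitrary position of the origin, since a simplex with a vertex at $0$ gives a point mass. We also leave open the uniqueness of symmetric solutions for $p\ne2$, and the analogues of Theorem~\ref{t:ball} for $\lambda_p$ and for $\tau_p$ with $p\ne2$. Finally, capacity remains outside Theorem~\ref{mainTh}: flat sets can have positive capacity, so $(\mathbf B_\theta)$ fails for every $\theta$.

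\begin{thebibliography}{99}
\bibitem{An} B. Andrews, \emph{Gauss curvature flow: the fate of the rolling stones}, Invent. Math. 138 (1999).
\bibitem{BBCY} G. Bianchi, K. J. B\"or\"oczky, A. Colesanti, D. Yang, \emph{The $L_p$-Minkowski problem for $-n<p<1$}, Adv. Math. 341 (2019).
\bibitem{Bo} C. Borell, \emph{Greenian potentials and concavity}, Math. Ann. 272 (1985).
\bibitem{BHZ} K. J. B\"or\"oczky, P. Heged\H{u}s, G. Zhu, \emph{On the discrete logarithmic Minkowski problem}, Int. Math. Res. Not. (2016).
\bibitem{BH} K. J. B\"or\"oczky, M. Henk, \emph{Cone-volume measure of general centered convex bodies}, Adv. Math. 286 (2016).
\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang, \emph{The logarithmic Minkowski problem}, J. Amer. Math. Soc. 26 (2013).
\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976).
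\bibitem{BCD} S. Brendle, K. Choi, P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. 219 (2017).
\bibitem{CZWZ} B. Chen, X. Zhao, W. Wang, P. Zhao, \emph{The $L_p$ Minkowski problem for $q$-torsional rigidity}, arXiv:2205.09985.
\bibitem{CLZ} S. Chen, Q.-R. Li, G. Zhu, \emph{The logarithmic Minkowski problem for non-symmetric measures}, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{CW} K.-S. Chou, X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006).
\bibitem{CCS} A. Colesanti, P. Cuoghi, P. Salani, \emph{Brunn--Minkowski inequalities for two functionals involving the $p$-Laplace operator}, Appl. Anal. 85 (2006).
\bibitem{CF} A. Colesanti, M. Fimiani, \emph{The Minkowski problem for torsional rigidity}, Indiana Univ. Math. J. 59 (2010).
\bibitem{CrF} G. Crasta, I. Fragal\`a, \emph{Variational worn stones}, arXiv preprint (2023).
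\bibitem{CrF2} G. Crasta, I. Fragal\`a, \emph{Smooth Minkowski flows for torsional rigidity}, arXiv:2612.39229.
\bibitem{Fi} W. J. Firey, \emph{Shapes of worn stones}, Mathematika 21 (1974).
\bibitem{GXZ} L. Guo, D. Xi, Y. Zhao, \emph{The $L_p$ chord Minkowski problem in a critical interval}, Math. Ann. 389 (2024).
\bibitem{HL} M. Henk, E. Linke, \emph{Cone-volume measures of polytopes}, Adv. Math. 253 (2014).
\bibitem{Hu} J. Hu, \emph{The torsion log-Minkowski problem}, arXiv:2310.05326.
\bibitem{HSX} Y. Huang, C. Song, L. Xu, \emph{Hadamard variational formulas for $p$-torsion and $p$-eigenvalue with applications}, Geom. Dedicata 197 (2018).
\bibitem{IM} M. N. Ivaki, E. Milman, \emph{Uniqueness of solutions to a class of isotropic curvature problems}, Adv. Math. 435 (2023).
\bibitem{Je} D. Jerison, \emph{The direct method in the calculus of variations for convex bodies}, Adv. Math. 122 (1996).
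\bibitem{LU} D. Langharst, J. Ulivelli, \emph{The (self-similar, variational) rolling stones}, arXiv preprint (2023).
\bibitem{Li} C. Li, \emph{Minkowski problem of anisotropic $p$-torsional rigidity}, arXiv:2501.00687.
\bibitem{Lin} P. Lindqvist, \emph{On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$}, Proc. Amer. Math. Soc. 109 (1990); addendum, ibid. 116 (1992).
\bibitem{LLS} Y. Liu, X. Lu, Q. Sun, \emph{A unified approach to logarithmic Brunn--Minkowski inequalities and logarithmic Minkowski problems for geometric functionals}, arXiv:2611.33043.
\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint (2026), github.com/openai/math.
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976).
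\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984).
\bibitem{Zhu} G. Zhu, \emph{The logarithmic Minkowski problem for polytopes}, Adv. Math. 262 (2014).
\end{thebibliography}
\end{document}
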